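\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Lemma}

\newcommand{\UD}{\mathrm{UDISJ}_{n,t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quantum Communication Complexity of\\ Multiparty Unique Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical communication complexity of $t$-player unique disjointness is well understood and underlies many space lower bounds for data streams. In this problem each player holds a subset of $[n]$, and the subsets are either pairwise disjoint, or disjoint except for one element common to all of them. Classical players need $\Omega(n/t)$ bits. We determine the quantum complexity for all $t$ and every number $r$ of messages: it is $\Omega(n/(tr)+\sqrt{n/t})$, even with prior entanglement, and this is attained up to a factor $O(\log n)$. For one-way protocols the complexity is $\tilde\Theta(n/t^2+t)$. Because of this one-way advantage, the usual reduction does not give the right quantum space bound for the frequency moments $F_k$, $k>2$. Using a different hard distribution, we prove that $P$ passes over an insertion-only stream require $\tilde\Omega(n^{1-2/k}/P^3)$ qubits. In particular, polylogarithmic quantum memory forces polynomially many passes.
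\end{abstract}

\section{Introduction}

\paragraph{Background.}
The $k$-th frequency moment of a stream of items from $[n]$ is $F_k=\sum_i f_i^k$, where $f_i$ is the number of occurrences of $i$. To show that approximating $F_k$ needs polynomial space, Alon, Matias and Szegedy~\cite{AMS99} introduced the following problem.

\begin{center}
\fbox{\begin{minipage}{11.5cm}
$\UD$, for $2\le t\le n$\\
Player $j\in[t]$ holds $X_j\subseteq[n]$. Accept if some element belongs to all the sets and every other element belongs to at most one. Reject if the sets are pairwise disjoint. One of the two cases is promised to hold.
\end{minipage}}
\end{center}

A line of work~\cite{AMS99,BJKS04,CKS03,Gro09,Jay09} established the optimal classical lower bound $\Omega(n/t)$. It implies that classical algorithms for $F_k$, $k>2$, need $\Omega(n^{1-2/k}/P)$ bits with $P$ passes. One pass with $\tilde O(n^{1-2/k})$ bits suffices~\cite{IW05}.

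In the quantum setting, the case of two players is well studied. Its complexity is $\Theta(\sqrt n)$~\cite{BCW98,Raz03,AA05}. With $r$ messages, Jain, Radhakrishnan and Sen~\cite{JRS03} proved a lower bound $\Omega(n/r^2)$ for set disjointness, by an argument that they formulated for many players. Braverman, Garg, Ko, Mao and Touchette~\cite{BGKMT18} improved the two-player bound to $\tilde\Omega(n/r)$. To our knowledge, the quantum complexity of $\UD$ has not been determined when $t$ grows with $n$, which is the regime needed for streaming.

Quantum streaming algorithms for frequency moments were studied by Montanaro~\cite{Mon16}. Hamoudi and Magniez~\cite{HM19} then showed that $\tilde O(n^{1-2/k}/P^2)$ qubits and $\tilde O(P)$ passes suffice for $k\ge3$, and left open the corresponding lower bound.

\paragraph{Our results.}
We determine the quantum communication complexity of $\UD$ up to logarithmic factors. We begin with the upper bounds.

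\begin{theorem}\label{th:ub}
\begin{enumerate}
\item[(i)] For every $r\ge2$, the problem $\UD$ has a quantum protocol with at most $r$ messages and $O\big((\frac{n}{tr}+\sqrt{n/t})\log n\big)$ qubits of communication.
\item[(ii)] It also has a one-way quantum protocol in which every message has $O\big((\frac{n}{t^3}+\log t)\log n\big)$ qubits.
\end{enumerate}
\end{theorem}

Part (i) is an application of Grover search. Part (ii) is more surprising: each player speaks once, yet the total cost $\tilde O(n/t^2+t)$ is below that of every interactive classical protocol when $t$ is polynomially large and polynomially smaller than $\sqrt n$. Our main result shows that both protocols are essentially optimal.

\begin{theorem}\label{th:lb}
Consider a quantum protocol for $\UD$, with arbitrary prior entanglement. For some value of its shared random string, the lengths $q_1,\dots,q_r$ of its messages satisfy
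\[
\sum_{m=1}^r\sqrt{q_m}\;\ge\;\frac1{42}\sqrt{\frac nt}.
\]
Consequently, protocols with $r$ messages need $\Omega\big(\frac{n}{tr}+\sqrt{n/t}\big)$ qubits, and one-way protocols need $\Omega(n/t^2+t)$ qubits.
\end{theorem}

The reduction of~\cite{AMS99} takes $t\approx n^{1/k}$. It turns Theorem~\ref{th:lb} into a space lower bound with the optimal dependence on $P$, but with exponent $1-3/k$. By Theorem~\ref{th:ub}(ii), this reduction cannot give a better exponent. We recover the exponent $1-2/k$ with a different family of streams.

\begin{theorem}\label{th:stream}
Fix constants $k>2$ and $\alpha\ge1$. Suppose that a quantum algorithm with $S$ qubits and $P$ passes approximates $F_k$ within a factor $\alpha$, with probability at least $2/3$, on insertion-only streams of length at most $3n$. Then
\[
S+\log n\;=\;\Omega\left(\frac{n^{1-2/k}}{P^3\log^2n}+\frac{n^{1-3/k}}{P^2}\right).
\]
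\end{theorem}

Thus the space complexity is $n^{1-2/k\pm o(1)}$ for every $P=n^{o(1)}$, exactly as in the classical case. With polylogarithmic space, $\tilde\Omega(n^{1/3-2/(3k)})$ passes are necessary.

\paragraph{Overview of our main techniques.}
Fix an element $i$. Under a suitable distribution, a message of $q$ qubits changes what the others know about the statement ``player $j$ holds $i$'' by only $O(qt/n)$. We show that the effect of giving $i$ to player $j$ can be imitated by a contraction acting on that player's registers alone. The contractions of different players commute, so their product imitates the effect of giving $i$ to everybody, and local contractions cannot increase the acceptance probability. The contractions have to be updated after each message. Our main technical result (Lemma~\ref{lem:transfer}) bounds the error of an update by the square root of the information carried by \emph{that message}, regardless of how much has been learned before.

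In the protocol of Theorem~\ref{th:ub}(ii), the $t$ occurrences of the common element add up coherently. To rule this out in Theorem~\ref{th:stream}, we insert the heavy item along a random set that has gaps at every scale. Averaging over the gaps turns each block of players into a lazy contraction. We show that such contractions act like translations, with errors that add in quadrature.

\paragraph{Relation with known techniques.}
The hard distribution for Theorem~\ref{th:lb} is that of~\cite{BJKS04}. Cut-and-paste arguments with local unitaries come from~\cite{JRS03} and were developed by Nayak and Touchette~\cite{NT17}; in each round they pay for all the information accumulated so far. We place the purifying registers as in Touchette's direct sum argument~\cite{Tou15}. The resolvent inequality in Appendix~\ref{sec:app} goes back to Petz~\cite{Pet86}, in the quantitative form used by Carlen and Vershynina~\cite{CV20}. Averaging over modular rotations is also the idea behind universal recovery maps~\cite{JRSWW18}. Errors are added by a hybrid argument~\cite{BBBV97}, and our random set is Mandelbrot's fractal percolation~\cite{Man74}. Counting by small rotations of a qubit is familiar from quantum automata~\cite{AF98}.

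\paragraph{Open problem.}
Theorem~\ref{th:stream} does not give the full tradeoff between passes and space. Up to logarithms, it falls short of the upper bound of~\cite{HM19} by a factor $\min(P,n^{1/k})$. We do not know whether $P^3$ can be replaced by $P^2$ for insertion-only streams.

\section{Preliminaries}

\subsection{Definitions and Notations}

A protocol involves $t$ players and a referee who has no input. They may share a random string and any finite-dimensional state independent of the inputs. Once the random string is fixed, the sender, the receiver and the length $q_m\ge1$ of each message are fixed. The last message goes to the referee, who measures and answers correctly with probability at least $2/3$. The cost and the number of messages are maximized over the random string. A protocol is \emph{one-way} if its messages follow the path $1\to2\to\dots\to t\to\text{referee}$. In lower bounds we assume, without loss of generality, that all local operations are unitary, that the input registers are used only as controls and are never sent, and that the final measurement is projective.

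A streaming algorithm applies an arbitrary channel to its $S$ qubits for each item. The channel may depend on the item, its position, the number of the pass, and a free random string. If the stream is cut into $t$ segments, then $t$ players can simulate the algorithm by passing around the memory and a position counter. These take $q=S+O(\log n)$ qubits.

For a unit vector $\varphi$ and a register $B$, we write $\varphi_B$ for the reduced state. Inverses and complex powers are taken on the support. A \emph{contraction} is an operator of norm at most $1$. The notations $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $n$.

\subsection{Quantum Information}

Relative entropy $D(\cdot\|\cdot)$ and mutual information are measured in nats. Besides the chain rule and data processing, we use the following standard facts~\cite{Wat18,MDSFT13}.
\begin{enumerate}
\item[(F1)] If $M$ consists of $q$ qubits, then $I(X;M|B)\le 2q\ln2$.
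\item[(F2)] If $X$ is classical and $B$ has conditional states $\rho_x$ with average $\rho$, then $I(X;B)=\E_x D(\rho_x\|\rho)$. If $X$ has independent coordinates $X_c$, then $\sum_cI(X_c;B)\le I(X;B)$.
\item[(F3)] For unit vectors $\varphi,\chi$ on $AB$, some unitary $U$ on $A$ satisfies $\|U\varphi-\chi\|^2\le D(\chi_B\|\varphi_B)$.
\end{enumerate}
The last fact combines Uhlmann's theorem with $2-2F\le-2\ln F\le D$, where $F$ is the root fidelity.

\section{Quantum Protocols}

In this section we prove Theorem~\ref{th:ub}. The promise implies $\sum_j|X_j|\le2n$.

\subsection{Protocol with Few Messages}

The shared random string selects two distinct players $a$ and $b$ uniformly. Let $d=\lceil40n/t\rceil$. By Markov's inequality, $|X_a|\le d$ with probability at least $19/20$. It remains to decide whether $X_a$ meets $X_b$, which we do by distributed Grover search~\cite{BCW98}.

By decreasing $r$ we may assume $r\le\max(2,\sqrt{n/t})$. Let $u=\max(1,\lfloor(r-2)/2\rfloor)$. Player $a$ writes her first $d$ elements in $\lceil d/u^2\rceil$ lists of length $u^2$, padded with a dummy symbol, and searches all lists in parallel for an element of $X_b$. To make a query she computes the list entry into a register of $O(\log n)$ qubits and sends it. Player $b$ flips the phase if the entry lies in $X_b$ and returns the register, which $a$ then uncomputes. Finally $a$ sends one candidate per list, and $b$ tells the referee whether any of them is in $X_b$.

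A list with one marked entry needs no query if $u=1$. Otherwise at most $u$ queries find the entry, with certainty for $u=2$ and with probability at least $1-1/u^2$ in general~\cite{BBHT98}. So there are at most $r$ messages, disjoint inputs are always rejected, and intersecting inputs are accepted with probability at least $\frac{19}{20}\cdot\frac89$. The cost is $O((d/u+u)\log n)$, which proves part (i).

\subsection{One-Way Protocol}

We first describe an ideal protocol whose messages have one qubit for each element of $[n]$. Call a player $j<t$ \emph{active} if $|X_j|\le d=\lceil20n/t\rceil$, and let $\theta=\pi/(2(t-1))$.

\begin{algorithm}[H]
\caption{\bf Ideal one-way protocol for $\UD$}
\begin{algorithmic}[1]
\State Player $1$ prepares $\ket{0}^{\otimes n}$.
\State For $j=1,\dots,t-1$: if player $j$ is active, she resets every qubit outside $X_j$ to $\ket0$ and rotates every qubit in $X_j$ by the angle $\theta$. In either case she sends the register on.
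\State Player $t$ measures all qubits, and reports acceptance if some qubit in $X_t$ is $1$.
\end{algorithmic}
\end{algorithm}

The state is always a product state. After the turn of an active player $j$, the qubit of the common element, if there is one, has been rotated by all active players so far. The other qubits of $X_j$ are in the state $\cos\theta\ket0+\sin\theta\ket1$, and all remaining qubits are $\ket0$. Hence disjoint inputs are never accepted. Fewer than $t/10$ players are inactive, so at least $0.89(t-1)$ are active. A common element therefore ends at an angle in $[0.89\pi/2,\pi/2]$, and is detected with probability above $0.95$.

We now compress the messages. The Hamming weight of each one is at most $1$ plus a binomial variable of mean at most $d\theta^2=O(n/t^3)$. By the Chernoff bound, the weight exceeds
\[
W=\lceil6d\theta^2+2\log_2(100t)\rceil+1
\]
with probability at most $(100t)^{-2}$. Each sender tests whether the weight is at most $W$, and replaces the state by $\ket0^{\otimes n}$ if it is not. The result fits in $O(W\log n)$ qubits. This channel changes the ideal state by at most $1/(50t)$ in trace distance, so the total additional error is at most $1/50$. This proves part (ii).

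\section{Quantum Lower Bound}\label{sec:lb}

In this section we prove Theorem~\ref{th:lb}.

\subsection{Local Contractions}

Let $\varphi,\chi$ be unit vectors on $AB$, with Schmidt decompositions
\[
\varphi=\sum_a\sqrt{\lambda_a}\,\ket a\ket{u_a},\qquad
\chi=\sum_b\sqrt{\kappa_b}\,\ket b\ket{v_b},
\]
where all coefficients are positive. Put $g(x)=4\sqrt x/(1+\sqrt x)^2$ and $f(x)=\sqrt x\,g(x)$. We define an operator on $A$ by
\[
K_A(\varphi\to\chi)=\sum_{a,b}g(\lambda_a/\kappa_b)\,\ip{u_a}{v_b}\,\ket b\bra a .
\]

\begin{lemma}\label{lem:K}
The operator $K=K_A(\varphi\to\chi)$ has the following properties.
\begin{enumerate}
\item[(a)] It is a contraction. If a unitary $U$ on $A$ is applied to both vectors, $K$ becomes $UKU^\dagger$. If a unitary on $B$ is applied to both, $K$ does not change.
\item[(b)] $K\varphi=f(\Delta)\chi$, where $\Delta=\chi_A^{-1}\otimes\varphi_B$. In particular, $K\varphi=\chi$ if $\varphi_B=\chi_B$.
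\item[(c)] If $\varphi_B\preceq2\chi_B$, then $K\varphi=Y\chi$ for an operator $Y$ on $B$ with $\|Y\|\le\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(e^\omega)=\sech^2(\omega/4)$. Since $\sech$ is a characteristic function, so is its square. Hence there is a real random variable $s$ with $g(x)=\E\,x^{\mathrm is}$ for all $x>0$. It follows that
\[
K=\E\big[\chi_A^{-\mathrm is}\,C\,\varphi_A^{\mathrm is}\big],\qquad
C=\sum_{a,b}\ip{u_a}{v_b}\,\ket b\bra a=\chi_A^{-1/2}\,\Tr_B(\ket\chi\bra\varphi)\,\varphi_A^{-1/2}.
\]
The matrix $(\ip{u_a}{v_b})$ is a submatrix of a unitary, so $C$ is a contraction. This formula gives (a).

The vector $\ket b\ket{u_a}$ is an eigenvector of $\Delta$ with eigenvalue $\lambda_a/\kappa_b$, and $f(0)=0$. So both $K\varphi$ and $f(\Delta)\chi$ equal
\[
\sum_{a,b}\sqrt{\kappa_b}\,f(\lambda_a/\kappa_b)\,\ip{u_a}{v_b}\,\ket b\ket{u_a}.
\]
If $\varphi_B=\chi_B$, then $\Delta\chi=\chi$, and $f(1)=1$ completes (b). The same vector is also $Y\chi$ for
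\[
Y=\E\big[\varphi_B^{\mathrm is}\,\varphi_B^{1/2}\chi_B^{-1/2}\,\chi_B^{-\mathrm is}\big].
\]
Under the assumption of (c), $\|\varphi_B^{1/2}\chi_B^{-1/2}\|\le\sqrt2$.
\end{proof}

\subsection{Main Technical Result}

We now compare the contractions before and after a register $M$ crosses the cut. For unit vectors $\varphi,\chi$ on $AMB$ with $\supp\chi_{MB}\subseteq\supp\varphi_{MB}$, let
\[
\delta(\chi\|\varphi)=D(\chi_{MB}\|\varphi_{MB})-D(\chi_B\|\varphi_B).
\]

\begin{lemma}\label{lem:move}
Let $K=K_{AM}(\varphi\to\chi)$ and $K'=K_A(\varphi\to\chi)$. Then $\|K\varphi-K'\varphi\|^2$ is at most $3\delta(\chi\|\varphi)$ and at most $3\delta(\varphi\|\chi)$, whenever the respective quantity is defined.
\end{lemma}

The proof is given in Appendix~\ref{sec:app}. In our application neither relative entropy between the two states of interest need be finite, so we pass through their mixture.

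Let $\zeta_0,\zeta_1$ be unit vectors in which a designated qubit of $A$ has the values $0$ and $1$, respectively. Let $\bar\zeta=(\zeta_0+\zeta_1)/\sqrt2$. Outside $A$, the reduced state of $\bar\zeta$ is the average of those of $\zeta_0$ and $\zeta_1$. Define
\[
T_A(\zeta_0\to\zeta_1)=K_A(\bar\zeta\to\zeta_1)\,K_A(\zeta_0\to\bar\zeta).
\]
By Lemma~\ref{lem:K}, this is a contraction that transforms under local unitaries as in (a). It maps $\zeta_0$ to $\zeta_1$ if the two vectors have the same reduced state outside $A$.

\begin{lemma}\label{lem:transfer}
Let $\zeta_0,\zeta_1$ be such vectors on $AMB$. Let $x$ be a uniform bit, and let $MB$ be in the reduced state of $\zeta_x$. Then
\[
\big\|T_{AM}(\zeta_0\to\zeta_1)\,\zeta_0-T_A(\zeta_0\to\zeta_1)\,\zeta_0\big\|^2\le18\,I(x;M|B).
\]
\end{lemma}

\begin{proof}
Write $T_{AM}=K_1K_0$ and $T_A=K_1'K_0'$, and let $\delta_x=\delta(\zeta_x\|\bar\zeta)$. By (F2), $\delta_0+\delta_1=2I(x;M|B)$. By Lemma~\ref{lem:K}(c), $K_0\zeta_0=Y\bar\zeta$ for an operator $Y$ on $B$ of norm at most $\sqrt2$. This operator commutes with both $K_1$ and $K_1'$. Therefore
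\[
K_1K_0\zeta_0-K_1'K_0'\zeta_0=Y(K_1-K_1')\bar\zeta+K_1'(K_0-K_0')\zeta_0 .
\]
By Lemma~\ref{lem:move}, the right-hand side has norm at most $\sqrt{6\delta_1}+\sqrt{3\delta_0}\le3\sqrt{\delta_0+\delta_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lb}}

Fix the shared random string for now. Choose an owner $o_c\in[t]$ for each $c\in[n]$, uniformly and independently. Element $c$ is given to its owner with probability $1/2$, and to nobody else. We purify this choice by preparing the owner's input bit and a copy register $X'_c$ in the state $(\ket{00}+\ket{11})/\sqrt2$. The protocol never touches the copies.

Now choose $i\in[n]$ uniformly, and set the input bits for $i$ by hand, with no copy. For the analysis, assign $X'_c$ to the referee if $c<i$ and to player $o_c$ if $c>i$. At any moment of the protocol, let $\zeta_0$, $\zeta_j$ and $\zeta_{\rm all}$ be the global states when $i$ is held by nobody, by player $j$ only, and by everybody. They depend on $i$ and on the owners $o_{-i}$ of the other elements. The first is a superposition of inputs that must be rejected, and the last of inputs that must be accepted.

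\paragraph{Information in one message.}
Suppose that player $j$ sends or receives a register $M$ of $q$ qubits. Let $A$ be her other registers and $B$ all the rest. Let $I_{i,o_{-i}}$ be the quantity $I(x;M|B)$ of Lemma~\ref{lem:transfer} for the pair $\zeta_0,\zeta_j$ at that moment. We claim that
\begin{equation}\label{eq:info}
\E_{i,o_{-i}}\,I_{i,o_{-i}}\le(2\ln2)\,qt/n .
\end{equation}
Indeed, fix all of $o$ and run the protocol with every element purified. Let $B_0$ consist of the registers of the referee and of the other players, excluding $M$, together with all $X'_c$ with $o_c\ne j$. The copies $X'_c$ with $o_c=j$ are classical once the input of $j$ is traced out. By the chain rule and (F1),
\[
\sum_{i:\,o_i=j}I\big(X'_i;M\,\big|\,B_0,(X'_c)_{c<i,\,o_c=j}\big)\le2q\ln2 .
\]
The term for $i$ is exactly $I_{i,o_{-i}}$. The event $o_i=j$ has probability $1/t$ and is independent of $o_{-i}$, so averaging over $o$ gives~\eqref{eq:info}.

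\paragraph{The hybrid argument.}
At each moment let $T_j=T_{A_j}(\zeta_0\to\zeta_j)$, where $A_j$ consists of the registers that player $j$ currently has. These contractions act on disjoint registers. We compare $\zeta_{\rm all}$ with
\[
\vartheta=T_1T_2\cdots T_t\,\zeta_0 .
\]
Initially $T_j\zeta_0=\zeta_j=N_j\zeta_0$, where $N_j$ flips the input bit of player $j$ for $i$. Replacing the factors $T_j$ by $N_j$ one at a time shows that initially $\vartheta=\zeta_{\rm all}$.

A local unitary multiplies both $\vartheta$ and $\zeta_{\rm all}$ by that unitary, by Lemma~\ref{lem:K}(a). We regard a message as at most two transfers, from the sender to the referee and from the referee to the receiver. A transfer between player $j$ and the referee leaves the global states unchanged and changes only the operator $T_j$. Its old and new values both commute with the other contractions. So $\vartheta$ moves by at most the norm bounded in Lemma~\ref{lem:transfer}. By~\eqref{eq:info} and $36\ln2<25$, this has root mean square at most $5\sqrt{qt/n}$ over $(i,o_{-i})$. At the end of the protocol, therefore,
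\[
\big(\E\|\vartheta-\zeta_{\rm all}\|^2\big)^{1/2}\le10\sqrt{t/n}\,\sum_m\sqrt{q_m}.
\]

The referee's accepting projector $\Pi$ commutes with all $T_j$, so $\|\Pi\vartheta\|\le\|\Pi\zeta_0\|$. We now average over the shared random string as well. Minkowski's inequality gives
\[
\sqrt{2/3}\le\big(\E\|\Pi\zeta_{\rm all}\|^2\big)^{1/2}\le\sqrt{1/3}+10\sqrt{t/n}\,\max\sum_m\sqrt{q_m},
\]
where the maximum is over that string. Since $\sqrt{2/3}-\sqrt{1/3}>10/42$, the main inequality follows. The total cost is at least $\sum_m\sqrt{q_m}$, and by Cauchy--Schwarz at least $(\sum_m\sqrt{q_m})^2/r$. A one-way protocol has $r=t$ nonempty messages. This proves Theorem~\ref{th:lb}.\qed

\section{Frequency Moments}

In this section we prove Theorem~\ref{th:stream}. We may assume that $n$ is large. Let $q=S+O(\log n)$ be the message length of the simulation.

\subsection{Disjointness Reduction}

Let $t=\lceil(2\alpha^2n)^{1/k}\rceil$, and concatenate the sets of an instance of $\UD$. The stream has length at most $2n$. We have $F_k\le n$ in the disjoint case and $F_k\ge2\alpha^2n$ in the other case. The algorithm thus solves $\UD$ with $tP$ messages of $q$ qubits. Theorem~\ref{th:lb} gives $tP\sqrt q=\Omega(\sqrt{n/t})$, that is,
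\begin{equation}\label{eq:first}
q=\Omega(n^{1-3/k}/P^2).
\end{equation}
The rest of the section proves the other bound.

\subsection{Streams with Random Gaps}\label{sec:gaps}

Let $t=2^L$, and view $[t]$ as the leaves of a complete binary tree. We identify each node with the interval of leaves below it. Let $\epsilon=1/(100(L+1))$. A \emph{percolation} of a node $J$ deletes each node of its subtree, including $J$ and the leaves, independently with probability $\epsilon$. A leaf \emph{survives} if no node on its path to $J$ is deleted. This happens with probability $\omega_J=(1-\epsilon)^{1+\log_2|J|}$.

In the \emph{null} distribution, player $j$ holds each item $i$ independently with probability $1/t$; we call this bit $x_{ji}$. In the \emph{planted} distribution we additionally choose a uniform $i$ and the set $H$ of survivors of a percolation of $[t]$, and set $x_{ji}=1$ for all $j\in H$. The stream is the concatenation of the players' sets. In both cases its length is at most $3n$ with probability $1-o(1)$, for our choice of $t$ below.

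Under the null distribution $\E\,e^{f_i}\le e^{e-1}$, so $\E F_k\le c_kn$ for a constant $c_k$. Hence $F_k\le100c_kn$ with probability at least $0.99$. Under the planted distribution $\E[t-|H|]\le t/100$, so $F_k\ge(t/2)^k$ with probability at least $0.98$. Choose $t=\Theta(n^{1/k})$ with $(t/2)^k>100\alpha^2c_kn$, and accept if the estimate exceeds $100\alpha c_kn$. The acceptance probabilities then satisfy
\begin{equation}\label{eq:gap}
\sqrt{p_{\rm planted}}-\sqrt{p_{\rm null}}\ge1/5 .
\end{equation}

\subsection{Lazy Contractions}

Fix a unit vector $\psi$ in a Hilbert space. We say that a contraction $T$ \emph{moves $\varphi$ to $\varphi'$ at cost $N$} if
\[
|\ip{v}{T\varphi-\varphi'}|^2\le N\big(\|v\|^2-\|T^\dagger v\|^2\big)\qquad\text{for all }v .
\]
We call $T$ a \emph{$(\lambda,N)$-shift} if, for every vector $y$, it moves $\psi+y$ to $\psi+y+\lambda$ at cost $N+2\|y\|^2/\epsilon$. The \emph{lazy version} of $T$ is $T^\circ=(1-\epsilon)T+\epsilon\,\mathrm{Id}$.

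\begin{lemma}\label{lem:lazy}
\begin{enumerate}
\item[(a)] If $Y$ is unitary, $Y\varphi=\varphi'$ and $\|\varphi-\psi\|\le h$, then $Y^\circ$ is a $\big((1-\epsilon)(\varphi'-\varphi),\,2h^2/\epsilon\big)$-shift.
\item[(b)] Let $T_l$ be a $(\lambda_l,N_l)$-shift for $l=1,\dots,m$, where $m\le6$, and let $\Lambda=\sum_l\|\lambda_l\|$. Then $(T_m\cdots T_1)^\circ$ is a $\big((1-\epsilon)\sum_l\lambda_l,\ \sum_lN_l+12\Lambda^2/\epsilon\big)$-shift.
\item[(c)] If $T$ is a $(\lambda,N)$-shift, then $1-\re\ip{\psi}{T\psi}\le2|\re\ip\psi\lambda|+2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two observations. First, costs add under composition. Suppose that $T_1$ moves $\varphi$ to $\varphi'$ and $T_2$ moves $\varphi'$ to $\varphi''$. Write
\[
T_2T_1\varphi-\varphi''=T_2(T_1\varphi-\varphi')+(T_2\varphi'-\varphi''),
\]
apply the definition with $T_2^\dagger v$ and with $v$, and use Cauchy--Schwarz. The two losses of squared norm telescope to $\|v\|^2-\|T_1^\dagger T_2^\dagger v\|^2$.

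Second, if $T$ moves $\varphi$ to $\varphi'$ at cost $N$, then for every $z$,
\begin{equation}\label{eq:lazy}
T^\circ\text{ moves }\varphi+z\text{ to }\varphi+z+(1-\epsilon)(\varphi'-\varphi)\text{ at cost }N+\|z\|^2/\epsilon .
\end{equation}
Indeed, the error vector is $(1-\epsilon)\big[(T\varphi-\varphi')+(Tz-z)\big]$, and
\[
\|v\|^2-\|(T^\circ)^\dagger v\|^2=(1-\epsilon)\big(\|v\|^2-\|T^\dagger v\|^2\big)+\epsilon(1-\epsilon)\|T^\dagger v-v\|^2 .
\]
Cauchy--Schwarz gives~\eqref{eq:lazy}.

For (a), note that $Y$ moves $\varphi$ to $\varphi'$ at cost $0$, and apply~\eqref{eq:lazy} with $z=y+\psi-\varphi$. For (b), every partial sum of the $\lambda_l$ has norm at most $\Lambda$. So the product moves $\psi$ to $\psi+\sum_l\lambda_l$ at cost $\sum_lN_l+2m\Lambda^2/\epsilon$, and we apply~\eqref{eq:lazy} with $z=y$.

For (c), let $\ell=1-\re\ip\psi{T\psi}$. Since $\|T^\dagger\psi\|\ge|1-\ell|$, we have $1-\|T^\dagger\psi\|^2\le2\ell$. Taking $v=\psi$ and $y=0$ in the definition gives
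\[
\ell\le|\re\ip\psi\lambda|+\sqrt{2N\ell}\le|\re\ip\psi\lambda|+N+\ell/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:perc}
Let $J$ be a node. For $j\in J$, let $Y_j$ be a unitary with $Y_j\varphi_j=\varphi_j'$, where $\varphi_j$ and $\varphi_j'$ are within distance $g_j$ of $\psi$. Multiply the $Y_j$ over the survivors of a percolation of $J$, in increasing or in decreasing order. The expectation of this product is a $(\lambda,N)$-shift with
\[
\lambda=\omega_J\sum_{j\in J}(\varphi'_j-\varphi_j),\qquad N=\frac{100|J|}{\epsilon}\sum_{j\in J}g_j^2 .
\]
\end{lemma}

\begin{proof}
At a leaf the expectation is $Y_j^\circ$. At an internal node $I$ it is the lazy version of the product of the expectations for the two children. Apply Lemma~\ref{lem:lazy}(a) at the leaves and Lemma~\ref{lem:lazy}(b) at the internal nodes, where
\[
\Lambda^2\le\Big(2\sum_{j\in I}g_j\Big)^2\le4|I|\sum_{j\in I}g_j^2 .
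\]
The sizes of the ancestors of a leaf sum to at most $2|J|$. Hence the total cost is at most $(2+96|J|)\sum_jg_j^2/\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stream}}

We purify the algorithm's randomness and the null distribution. Player $j$ has a register $R_j$ that contains her input, a copy of it and her workspace for all passes. In each pass the message register $M$ visits players $1,\dots,t$ in order, and each applies a unitary to $R_jM$. Between passes, and at the end, $M$ is with the referee. Let $\psi$ be the initial state.

We pull all operators back to the initial time. Let $\mathcal A_{I,p}$ be the algebra of operators that act on $(R_j)_{j\in I}$ after $p$ passes. For disjoint intervals $I$ and $J$, the algebras $\mathcal A_{I,p}$ and $\mathcal A_{J,p}$ commute. If $I$ lies to the left of $J$, then $\mathcal A_{I,p}$ also commutes with $\mathcal A_{J,p-1}$. This is because both can be evaluated at a moment of pass $p$ when $M$ has left $I$ and has not yet reached $J$.

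\paragraph{Local unitaries.}
Fix $i$. Let $N_j\in\mathcal A_{\{j\},0}$ be a unitary that sends the initial state of $x_{ji}$ and its copy to $\ket{11}$, and let $\xi_j=N_j\psi$. The planted initial state is $\prod_{j\in H}N_j\psi$.

Let $I$ be a node, and let $B$ consist of all registers outside $I$ after $p$ passes. The register $M$ leaves $I$ once per pass, and only then can the information that the outside has about the inputs of $I$ increase. By (F1) this information is at most $2Pq$. Let $\rho$ be the state of $B$, and $\rho_{ji}$ its state conditioned on $x_{ji}=1$. Then (F2) gives
\[
\sum_{i\in[n]}\sum_{j\in I}\frac1t\,D(\rho_{ji}\|\rho)\le2Pq .
\]
By (F3) there are unitaries $U^I_{j,p}\in\mathcal A_{I,p}$, for $j\in I$, such that the unit vectors $b^I_{j,p}=(U^I_{j,p})^\dagger\xi_j$ satisfy
\begin{equation}\label{eq:b}
\E_i\sum_{j\in I}\|b^I_{j,p}-\psi\|^2\le\kappa:=2Pqt/n .
\end{equation}
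For $p=0$ we take $U^I_{j,0}=N_j$.

Let $J$ be a child of $I$. For $j\in J$, the unitary $(U^J_{j,p})^\dagger U^I_{j,p}\in\mathcal A_{I,p}$ maps $b^I_{j,p}$ to $b^J_{j,p}$. Let $V_{J,p}$ be the product of these unitaries, in increasing order, over the survivors of a fresh percolation of $J$. These percolations are independent for different pairs $(J,p)$, and independent of the one that defines $H$. Note that $V_{J,0}=\mathrm{Id}$.

We define random unitaries $G_{I,p}\in\mathcal A_{I,p}$ recursively. If $I$ is deleted in the percolation that defines $H$, let $G_{I,p}=\mathrm{Id}$. Otherwise let
\[
G_{\{j\},p}=U^{\{j\}}_{j,p},\qquad G_{I,p}=G_{I_1,p}\,G_{I_0,p}\,V_{I_1,p}\,V_{I_0,p},
\]
where $I_0$ and $I_1$ are the left and right children of $I$. Write $G_p=G_{[t],p}$. Then $G_0\psi$ is the planted initial state. On the other hand, $G_P$ commutes with the accepting projector, so $G_P\psi$ is accepted with probability $p_{\rm null}$. By~\eqref{eq:gap} and Minkowski's inequality,
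\begin{equation}\label{eq:sum}
\frac15\le\sum_{p=1}^P\big(\E\|G_p\psi-G_{p-1}\psi\|^2\big)^{1/2},
\end{equation}
where the expectation is over $i$ and all the percolations.

\paragraph{The error of one pass.}
Fix $i$ and $p\ge1$. Let $Q_I=G_{I,p}^\dagger G_{I,p-1}$, and put
\[
h_{j,I}^2=\|b^I_{j,p}-\psi\|^2+\|b^I_{j,p-1}-\psi\|^2,\qquad\sigma_I=\sum_{j\in I}h_{j,I}^2 .
\]
We prove by induction that $\E Q_I$ is a $(\lambda_I,N_I)$-shift with
\begin{equation}\label{eq:ind}
\lambda_I=\omega_I\sum_{j\in I}\big(b^I_{j,p}-b^I_{j,p-1}\big),
\end{equation}
and we bound $N_I$ along the way.

If a leaf $I=\{j\}$ is not deleted, then $Q_I$ is a fixed unitary that maps $b^I_{j,p-1}$ to $b^I_{j,p}$. Lemma~\ref{lem:lazy}(a) gives~\eqref{eq:ind} with $N_I=2\sigma_I/\epsilon$.

If an internal node $I$ is not deleted, the commutation relations give
\[
Q_I=V_{I_0,p}^\dagger\,V_{I_1,p}^\dagger\,Q_{I_1}\,Q_{I_0}\,V_{I_1,p-1}\,V_{I_0,p-1}.
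\]
The six factors are independent, so $\E Q_I$ is the lazy version of the product of their expectations. For each child $J$, Lemma~\ref{lem:perc} and the induction hypothesis show that $\E V_{J,p-1}$, $\E Q_J$ and $\E V_{J,p}^\dagger$ are shifts by the vectors
\[
\omega_J\sum_{j\in J}(b^J_{j,p-1}-b^I_{j,p-1}),\qquad
\omega_J\sum_{j\in J}(b^J_{j,p}-b^J_{j,p-1}),\qquad
\omega_J\sum_{j\in J}(b^I_{j,p}-b^J_{j,p}).
\]
In the sum of these vectors all the terms $b^J$ cancel. Since $\omega_I=(1-\epsilon)\omega_J$, Lemma~\ref{lem:lazy}(b) gives~\eqref{eq:ind}.

To bound the cost, take $g_j^2=h_{j,I}^2+h_{j,J}^2$ for $j\in J$, and let $\gamma=\sum_{j\in I}g_j^2=\sigma_I+\sigma_{I_0}+\sigma_{I_1}$. The four factors $V$ cost $100|I|\gamma/\epsilon$ in total. Moreover $\Lambda\le6\sum_{j\in I}g_j$, so $\Lambda^2\le36|I|\gamma$. We can therefore take
\[
N_I=N_{I_0}+N_{I_1}+532\,|I|\,(\sigma_I+\sigma_{I_0}+\sigma_{I_1})/\epsilon .
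\]
Unrolling the recursion gives $N_{[t]}=O\big(\sum_I|I|\sigma_I/\epsilon\big)$. By~\eqref{eq:b} we have $\E_i\sigma_I\le2\kappa$, and $\sum_I|I|=(L+1)t$. Hence $\E_iN_{[t]}=O(L^2t\kappa)$.

Every unit vector $b$ satisfies $\re\ip\psi b=1-\|b-\psi\|^2/2$. It follows that $|\re\ip{\psi}{\lambda_{[t]}}|\le\sigma_{[t]}/2$. We now apply Lemma~\ref{lem:lazy}(c) and average over $i$:
\[
\E\|G_p\psi-G_{p-1}\psi\|^2=2\,\E\big[1-\re\ip\psi{Q_{[t]}\psi}\big]=O(L^2t\kappa)=O(L^2t^2Pq/n).
\]
Substituting in~\eqref{eq:sum} yields
\[
q=\Omega\left(\frac{n}{t^2P^3L^2}\right)=\Omega\left(\frac{n^{1-2/k}}{P^3\log^2n}\right).
\]
Together with~\eqref{eq:first}, this proves Theorem~\ref{th:stream}.\qed

\appendix

\section{Moving a Register Across the Cut}\label{sec:app}

This appendix proves Lemma~\ref{lem:move}. The comparison of resolvents follows~\cite{Pet86,CV20}. We include all the details, since our states need not have full rank.

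\begin{restated}[restatement of Lemma~\ref{lem:move}]
Let $\varphi,\chi$ be unit vectors on $AMB$, and let $K=K_{AM}(\varphi\to\chi)$ and $K'=K_A(\varphi\to\chi)$. Then $\|K\varphi-K'\varphi\|^2$ is at most $3\delta(\chi\|\varphi)$ and at most $3\delta(\varphi\|\chi)$, whenever the respective quantity is defined.
\end{restated}

\begin{proof}
Consider the subspaces
\begin{align*}
\mathcal K&=\{Z\chi: Z\text{ acts on }B\}=\supp\chi_{AM}\otimes\mathcal H_B,\\
\mathcal K'&=\{Z\chi: Z\text{ acts on }MB\}=\supp\chi_A\otimes\mathcal H_{MB},
\end{align*}
so that $\chi\in\mathcal K\subseteq\mathcal K'$. Let $\Delta=\chi_{AM}^{-1}\otimes\varphi_B$ on $\mathcal K$ and $\Delta'=\chi_A^{-1}\otimes\varphi_{MB}$ on $\mathcal K'$. By Lemma~\ref{lem:K}(b), $K\varphi=f(\Delta)\chi$ and $K'\varphi=f(\Delta')\chi$.

Let $E$ and $E'$ be the support projections of $\chi_B$ and $\chi_{MB}$. Every $y\in\mathcal K$ can be written as $Z\chi$, with $Z$ acting on $B$ and $Z=ZE$. Expanding $\chi$ in its two Schmidt decompositions gives
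\begin{equation}\label{eq:form}
\ip y{\Delta'y}=\Tr(\varphi_{MB}ZE'Z^\dagger)\le\Tr(\varphi_BZZ^\dagger)=\ip y{\Delta y}.
\end{equation}

For $s>0$, let $y_s=(s+\Delta)^{-1}\chi$ and $y'_s=(s+\Delta')^{-1}\chi$, and put $\Phi(s)=\ip\chi{y'_s}-\ip\chi{y_s}$. By~\eqref{eq:form},
\begin{align}
s\|y'_s-y_s\|^2&\le\ip{y'_s-y_s}{(s+\Delta')(y'_s-y_s)}\nonumber\\
&=\ip\chi{y'_s}-2\ip\chi{y_s}+\ip{y_s}{(s+\Delta')y_s}\;\le\;\Phi(s).\label{eq:res}
\end{align}

Next we express $f$ through resolvents. Differentiating
\[
\int_0^\infty\frac{\sqrt s\,ds}{(s+a)(s+x)}=\frac{\pi}{\sqrt a+\sqrt x}
\]
with respect to $a$ at $a=1$ shows that, for all $x\ge0$,
\[
f(x)=\frac{4x}{(1+\sqrt x)^2}=\frac8\pi\int_0^\infty\frac{\sqrt s}{(1+s)^2}\Big(1-\frac{s}{s+x}\Big)\,ds .
\]
Combining this with~\eqref{eq:res}, we obtain
\begin{equation}\label{eq:int}
\|K\varphi-K'\varphi\|\le\frac8\pi\int_0^\infty\frac{s}{(1+s)^2}\sqrt{\Phi(s)}\,ds .
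\end{equation}

Suppose first that $\supp\chi_{MB}\subseteq\supp\varphi_{MB}$. The same inclusion then holds on $B$. In the Schmidt bases one checks that $D(\chi_B\|\varphi_B)=-\ip\chi{(\ln\Delta)\chi}$, and similarly on $MB$ with $\Delta'$. Since
\[
-\ln x=\int_0^\infty\Big(\frac1{s+x}-\frac1{s+1}\Big)ds,
\]
we get $\int_0^\infty\Phi(s)\,ds=\delta(\chi\|\varphi)$. We apply Cauchy--Schwarz to~\eqref{eq:int}, using $\int_0^\infty s^2(1+s)^{-4}ds=1/3$. This bounds the squared norm by $\frac{64}{3\pi^2}\delta(\chi\|\varphi)\le3\delta(\chi\|\varphi)$.

Suppose now that $\supp\varphi_{MB}\subseteq\supp\chi_{MB}$. Then $\ip\chi{\Delta\chi}=1$ and $D(\varphi_B\|\chi_B)=\ip\chi{(\Delta\ln\Delta)\chi}$, and similarly on $MB$ with $\Delta'$. Since
\[
x\ln x=\int_0^\infty\Big(\frac x{s+1}-1+\frac s{s+x}\Big)ds,
\]
we get $\int_0^\infty s\,\Phi(s)\,ds=\delta(\varphi\|\chi)$. Cauchy--Schwarz, now with $\int_0^\infty s(1+s)^{-4}ds=1/6$, bounds the squared norm by $\frac{64}{6\pi^2}\delta(\varphi\|\chi)\le3\delta(\varphi\|\chi)$.
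\end{proof}

\end{document}
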